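# A polynomial bound on the precision of finite-dimensional quantum clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autonomous clocks are stochastic oscillators whose output is a sequence of ticks. Their precision, the inverse Fano factor of the tick count, is at most $d$ for a classical clock with $d$ states. It is at most of order $d^2$ for a $d$-level quantum clock that resets after each tick. For quantum clocks that keep a memory across ticks, no bound in terms of $d$ has been available, and anticorrelations between ticks can improve precision greatly. Here we prove that every $d$-level Markovian quantum clock has precision at most $d^{C}$, where $C$ is an absolute constant. Correlated ticks therefore cannot give a superpolynomial advantage in the dimension. We unwrap the dynamics and solve the mean-return-time equation with a periodic-plus-jump condition, which expresses the precision through the diffusion constant of a phase. We then bound that constant from below by an entropy estimate across time scales. The same estimate limits the squeezing that a $d$-level source can produce and gives a quantitative Lieb–Schultz–Mattis theorem for matrix product states.

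## 1. Introduction

Noisy oscillators serve as clocks in settings that range from biochemical cycles to nanoscale electronic devices. A standard figure of merit is the number of ticks that a clock produces before it is off by one [5, 14]. If the tick count $N_t$ has mean $Jt$ and variance asymptotic to $2Dt$, this *precision* is $\mathcal N=|J|/2D$. A basic question is how large $\mathcal N$ can be for a clock of a given size.

For classical clocks the answer is known. An absorption time of a Markov chain with $d$ transient states has squared mean at most $d$ times its variance [1]. Correlations between ticks do not help, and the precision of a classical clock is at most $d$ [16].

Quantum clocks do better. Woods, Silva, Pütz, Stupar and Renner constructed $d$-level clocks with precision at least of order $d^{2-\eta}$, for every $\eta>0$ [16]. Yang and Renner proved that the squared mean of a single tick time is at most $(2\pi e+o(1))d^2$ times its variance [17]. This bounds $\mathcal N$ for *reset* clocks, whose tick intervals are independent.

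Their theorem does not bound $\mathcal N$ in general. To apply it to the $n$th tick one must add a counter, which multiplies the dimension by $n$. The resulting lower bound on the variance does not grow with $n$.

The distinction matters, because later ticks can cancel the errors of earlier ones. Meier, Minoguchi, Blasi, Haack and Huber recently exhibited clocks whose Fano factor becomes very small although their individual tick intervals remain noisy [10]. For the related problem of laser coherence, a polynomial bound is known under the assumption that the beam is close to an ideal one [2]. For general quantum clocks it has remained open how fast $\mathcal N$ can grow with $d$. To our knowledge it was not even known to be bounded for fixed $d$.

We show that $\mathcal N\le d^C$ for every clock. We assume nothing about the rates, the relaxation times or the correlations between ticks.

To obtain a formula for $D$, we use the construction of Cao, Lindner and Thomas [3] for the mean-return-time (MRT) phase of Schwabedal and Pikovsky [13]. They unwrap a planar diffusion onto infinitely many copies of its domain and solve the backward equation with a periodic-plus-jump condition. The Fredholm alternative then fixes the size of the jump. We apply this construction to a Lindblad equation. It gives a phase that advances uniformly in the mean and has diffusion constant $D$.

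The diffusion estimate uses several further ideas from the literature: doubling of block lengths for dependent sequences [7], Rioul's transport proof of the entropy power inequality [11], the monotonicity of entanglement under measurement [15], and the dark subspaces of quantum trajectories [9]. The main new ingredient is Proposition 3.4. It says, in an averaged sense, that a $d$-level memory can create hidden dependence on only $O(\log d)$ time scales.

The paper is organized as follows. In §2 we introduce the model, construct its MRT phase and reduce the main result to a statement about stationary sequences. We prove that statement in §3. Section 4 contains examples, §5 treats discrete time, and §6 concludes.

## 2. Model and derivation of the main result

### 2.1. The model

We consider a Lindblad generator on $\mathbb C^d$, with $d\ge2$:

$$
\mathcal L\rho=G\rho+\rho G^*+\sum_k L_k\rho L_k^*,\qquad G=-iH-\tfrac12\sum_kL_k^*L_k .
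$$

Here $H=H^*$, and there are finitely many jump operators $L_k$. A jump of type $k$ changes a classical counter $N_t$ by an integer $n_k$, and $N_0=0$. The elementary ticking clocks of [14, 16] have $n_k\in\{0,1\}$. We also allow backward and multiple ticks.

Put $\mathsf J=\sum_kn_kL_k^*L_k$. We assume the following.

- **A1.** There is a unique density matrix $\rho$ with $\mathcal L\rho=0$. The clock is started in $\rho$.
- **A2.** The mean current $J=\operatorname{tr}\rho\mathsf J$ is nonzero.

### 2.2. Unwrapping and the MRT phase

Take one copy of $\mathbb C^d$ for each value $n\in\mathbb Z$ of the counter. An observable of the unwrapped system is a sequence $T=(T_n)$ of Hermitian matrices. The backward operator is

$$
(\hat{\mathcal L}^\dagger T)_n=G^*T_n+T_nG+\sum_kL_k^*T_{n+n_k}L_k .
$$

In analogy with [3], we seek a solution of

$$
\hat{\mathcal L}^\dagger T=-1,\qquad T_n-T_{n+1}=\overline T . \tag{2.1}
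$$

Writing $T_n=-\overline T\,(n+A)$ turns this into the periodic problem

$$
\mathcal L^\dagger A=1/\overline T-\mathsf J .
$$

By A1, the kernel of $\mathcal L$ is spanned by $\rho$. The Fredholm alternative shows that a Hermitian solution $A$ exists exactly when $\overline T=1/J$. It is unique up to an additive constant.

The MRT phase $\Theta_n=n+A$ satisfies $\hat{\mathcal L}^\dagger\Theta=J$. Expanding the square gives

$$
\hat{\mathcal L}^\dagger\Theta^2=2J\Theta+\sum_kM_k^*M_k,\qquad M_k=[A,L_k]+n_kL_k .
$$

The variance of $\Theta$ therefore grows at the constant rate

$$
2D=\sum_k\operatorname{tr}\rho M_k^*M_k . \tag{2.2}
$$

The phase and the counter differ by the bounded operator $A$. Hence

$$
v(t):=\operatorname{Var}N_t=2Dt+O(1+\sqrt t\,). \tag{2.3}
$$

**Theorem 2.1.** *There is an absolute constant $C$ such that every clock satisfying A1 and A2 has*

$$
2D\ge |J|\,d^{-C},\qquad\text{that is,}\qquad \mathcal N\le d^{C}.
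$$

*Moreover, $\sup_{s\le t}v(s)\ge |J|\,t\,d^{-C}$ for all $t\ge1/|J|$.*

### 2.3. Reduction to a stationary sequence

Rescale time so that $|J|=1$. Cut the jump record into consecutive steps whose durations are independent and uniform on $[0,1]$. The outcome of one step is

$$
x=\big(u;(t_1,k_1),\dots,(t_l,k_l)\big),
$$

which lists the duration and the jumps. Its Kraus operator is

$$
K_x=e^{(u-t_l)G}L_{k_l}\cdots e^{(t_2-t_1)G}L_{k_1}e^{t_1G}.
$$

The reference measure is Lebesgue measure in the times and counting measure in the labels. These operators define a quantum instrument that preserves $\rho$.

Up to boundary terms involving $A$, the increment of $\Theta-Jt$ over a step is

$$
f(x)=n_{k_1}+\dots+n_{k_l}-Ju .
$$

Modulo the unit jump of the phase, $f$ equals $-Ju$, which is uniform whatever has happened before. Consequently the conditional law of $f$, given the past, has a density bounded by $1$.

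Theorem 3.1 below shows that the sum of $f$ over $\ell$ steps has variance at least $\ell d^{-C}$ whenever $\ell$ is a power of $2$. This gives the main result.

*Proof of Theorem 2.1, given Theorem 3.1.* Let $u_1,\dots,u_\ell$ be the durations. Their sum is independent of the jump process, and $N_t-Jt$ has mean zero. Therefore

$$
\mathbb E\,v(u_1+\dots+u_\ell)\ge \ell d^{-C}.
$$

By (2.3), the left side is $D\ell+O(\sqrt\ell)$, which gives the first claim. It is also at most $\sup_{s\le\ell}v(s)$. Taking $\ell\le t<2\ell$ and enlarging $C$ gives the second claim. ∎

**Remark 1.** The second claim does not use uniqueness in A1. It holds for every stationary state with nonzero current.

**Remark 2.** The plan of §3 is as follows. For independent blocks, each doubling of the block length increases the entropy of the sum by at least $\frac12\log2$. We make adjacent blocks nearly independent by revealing a short stretch between them. When this fails, we charge the loss to a bounded monotone quantity. A finite memory may evolve on many more than $\log d$ time scales, so the losses cannot be controlled by counting relaxation rates.

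## 3. Proof of the variance bound

Let $(\mathsf X,\nu)$ be a $\sigma$-finite standard Borel space, and let $K_x$ be a measurable family of $d\times d$ matrices. We assume the following.

- **H1.** $\int K_x^*K_x\,\nu(dx)=1$.
- **H2.** $\int K_x\rho K_x^*\,\nu(dx)=\rho$ for a density matrix $\rho$.

For a word $w=(x_1,\dots,x_n)$ and a density matrix $\omega$, put

$$
K_w=K_{x_n}\cdots K_{x_1},\qquad p_\omega(w)=\operatorname{tr}K_w\omega K_w^*,\qquad \omega_w=K_w\omega K_w^*/p_\omega(w).
$$

By H1 and H2, the densities $p_\rho$ define a stationary process $(X_i)_{i\in\mathbb Z}$. Write $X_{s,t}=(X_i)_{s<i\le t}$ and $\mathcal F_t=\sigma(X_{-\infty,t})$. Our last assumption concerns a measurable function $f:\mathsf X\to\mathbb R$.

- **H3.** $\mathbb Ef(X_1)^2<\infty$, and the conditional law of $f(X_1)$ given $\mathcal F_0$ has a Lebesgue density bounded by $1$.

Put $S_{s,t}=\sum_{s<i\le t}f(X_i)$.

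**Theorem 3.1.** *There is an absolute constant $C$ such that H1–H3 imply $\operatorname{Var}S_{0,\ell}\ge\ell d^{-C}$ whenever $\ell$ is a power of $2$.*

Throughout, $C$ denotes absolute constants and logarithms are natural. For signed measures, $\|\cdot\|$ is the total variation norm, so two probability measures are at distance at most $2$.

Besides elementary properties of entropy and Pinsker's inequality, we use two published results.

- For $0<\alpha<1$, the function $\omega\mapsto\operatorname{tr}\omega^\alpha$ is increasing and concave on positive semidefinite matrices [4].
- If a random $d$-dimensional state is measured, the mutual information between its label and the outcome is at most $\log d$. This is Holevo's bound [6].

### 3.1. Two monotone quantities

Let $\rho_{s,t}=\rho_w$ for $w=X_{s,t}$. Given $X_{s,t}$, the subsequent symbols have density $p_{\rho_{s,t}}$. By H2,

$$
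\rho_{s,t}=\mathbb E[\rho_{s',t}\mid X_{s,t}]\qquad(s'\le s). \tag{3.1}
$$

Define

$$
\iota(n)=I(X_{-\infty,0};X_{0,n}),\qquad \psi_\alpha(n)=\mathbb E\log\operatorname{tr}\rho_{0,n}^{\,\alpha}.
$$

The function $\iota$ is nondecreasing, and Holevo's bound gives $0\le\iota\le\log d$. The chain rule gives

$$
\iota(v)-\iota(u)=I(X_{-\infty,0};X_{u,v}\mid X_{0,u})\qquad(u\le v).
$$

The function $\psi_\alpha$ also takes values in $[0,\log d]$. To see that it is nonincreasing, note that $\omega_w$ has the same spectrum as

$$
\tilde\omega_w=\omega^{1/2}K_w^*K_w\omega^{1/2}/p_\omega(w).
$$

When $w$ is drawn from $p_\omega$ on words of a fixed length, $\tilde\omega_w$ has mean $\omega$. Concavity gives

$$
\mathbb E\operatorname{tr}\omega_w^\alpha\le\operatorname{tr}\omega^\alpha,\qquad 
\eta(\omega):=\log\operatorname{tr}\omega^\alpha-\mathbb E\log\operatorname{tr}\omega_w^\alpha\ge0 . \tag{3.2}
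$$

We also use the following observation. The function $\phi(z)=z-1-\log z$ is nonnegative, and

$$
Z>0,\ \ \mathbb EZ\le1\quad\Longrightarrow\quad\mathbb E\phi(Z)\le-\mathbb E\log Z . \tag{3.3}
$$

### 3.2. Two lemmas

The first lemma applies Rioul's argument [11] to dependent variables. We write $h$ for differential entropy and

$$
\mathsf H(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda).
$$

**Lemma 3.2.** *Let $(U,V)$ be the sum of a square-integrable random vector and an independent nondegenerate Gaussian vector. Put $\beta=\|P_{UV}-P_U\otimes P_V\|$. Then, for $0<\lambda<1$,*

$$
h(U+V)\ge\lambda h(U|V)+(1-\lambda)h(V|U)+\tfrac12\mathsf H(\lambda)-\sqrt\beta .
$$

*Proof.* The densities are smooth and positive, and the entropies are finite. Write $U=g_1(\xi_1)$ and $V=g_2(\xi_2)$, where each $\xi_i$ is standard Gaussian and $g_i'>0$. With $h_0=\frac12\log2\pi e$,

$$
\mathbb E\log g_1'(\xi_1)=h(U)-h_0,\qquad \mathbb E\log g_2'(\xi_2)=h(V)-h_0 .
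$$

Rotate to the variables

$$
\zeta=\sqrt\lambda\,\xi_1+\sqrt{1-\lambda}\,\xi_2,\qquad\zeta'=\sqrt{1-\lambda}\,\xi_1-\sqrt\lambda\,\xi_2 .
$$

For fixed $\zeta'$, the sum $U+V$ increases with $\zeta$ at rate $\sqrt\lambda\,g_1'+\sqrt{1-\lambda}\,g_2'$. A change of variables and concavity of the logarithm give

$$
h(U+V)\ge h(U+V\,|\,\zeta')\ge h(\zeta|\zeta')+\lambda h(U)+(1-\lambda)h(V)-h_0+\tfrac12\mathsf H(\lambda).
$$

Let $\varrho=\mathbb E\xi_1\xi_2$. Since $\operatorname{Var}\zeta'\le1+|\varrho|$,

$$
h(\zeta|\zeta')=2h_0-I(U;V)-h(\zeta')\ge h_0-I(U;V)-\tfrac12|\varrho| .
$$

Finally, the mean of $\xi_1^2\xi_2^2$ is at most $3$ under the joint law and equals $1$ under the product law. Apply Cauchy–Schwarz with respect to the absolute value of the difference of these two laws. This gives $|\varrho|\le2\sqrt\beta$. ∎

The second lemma concerns two states that are barely purified by a measurement but have different outcome laws. Mixing them nearly doubles the effective rank, even if the difference between the laws is small.

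**Lemma 3.3.** *Fix a word length, and let $0<\alpha\le\frac12$ and $0<\kappa\le1$. Suppose that two density matrices satisfy*

$$
\|p_\omega-p_{\omega'}\|\ge2\kappa,\qquad \eta(\omega),\,\eta(\omega')\le10^{-5}\alpha\kappa^2 .
$$

*Then*

$$
\operatorname{tr}(\omega+\omega')^\alpha\ge0.9\,(\kappa^2/8)^\alpha\big(\operatorname{tr}\omega^\alpha+\operatorname{tr}\omega'^\alpha\big).
$$

*Proof.* Choose a set $\mathcal W$ of words whose probabilities $e$ and $e'$ under the two states satisfy $e-e'\ge\kappa$. Let $E=\int_{\mathcal W}K_w^*K_w$ and $F=E-e$. Thus $0\le E\le1$ and $\|F\|\le1$.

*Step 1.* We bound the matrix elements of $F$ in an eigenbasis of $\omega$, with eigenvalues $\lambda_a$. Put

$$
\omega_\pm=\omega^{1/2}(1\pm F)\omega^{1/2}.
$$

These are the means of $\tilde\omega_w$ under the probability densities $(1\pm(\mathbf 1_{\mathcal W}-e))p_\omega$. By concavity and Jensen's inequality,

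$$
\tfrac12\big(\operatorname{tr}\omega_+^\alpha+\operatorname{tr}\omega_-^\alpha\big)\ge\mathbb E\operatorname{tr}\tilde\omega_w^\alpha\ge(1-\eta(\omega))\operatorname{tr}\omega^\alpha . \tag{3.4}
$$

For $y>0$, let $W=(\omega+y)^{-1}$ and $Y=W^{1/2}\omega^{1/2}F\omega^{1/2}W^{1/2}$. Then $\|Y\|<1$, and

$$
\tfrac12\sum_\pm(\omega_\pm+y)^{-1}=W^{1/2}(1-Y^2)^{-1}W^{1/2}\ge W+W^{1/2}Y^2W^{1/2}.
$$

Insert this into the representation

$$
z^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\Big(1-\frac{y}{z+y}\Big)y^{\alpha-1}dy .
$$

Together with (3.4), it gives

$$
\eta(\omega)\operatorname{tr}\omega^\alpha\ge\frac{\sin\pi\alpha}{\pi}\sum_{a,b}|F_{ab}|^2\int_0^\infty\frac{y^\alpha\lambda_a\lambda_b\,dy}{(\lambda_a+y)^2(\lambda_b+y)} .
$$

If $\lambda_a\le\lambda_b$, the range $\lambda_a\le y\le2\lambda_a$ contributes at least $\lambda_a^\alpha/27$ to the integral. Since $\sin\pi\alpha\ge2\alpha$ and $|F_{ab}|=|F_{ba}|$, we obtain

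$$
\sum_{a,b}\min(\lambda_a,\lambda_b)^\alpha|F_{ab}|^2\le\frac{85\,\eta(\omega)}{\alpha}\operatorname{tr}\omega^\alpha . \tag{3.5}
$$

*Step 2.* Let $P_y$ be the spectral projection of $\omega$ on $(y,\infty)$. Inside its range, let $\mathcal U_y$ be the span of the eigenvectors of $P_yFP_y$ with eigenvalues in $[-\kappa/4,\kappa/4]$. Then

$$
\dim\mathcal U_y\ge\operatorname{rank}P_y-16\kappa^{-2}\operatorname{tr}(P_yFP_y)^2 .
$$

Integrate against $\alpha y^{\alpha-1}dy$. The rank gives $\operatorname{tr}\omega^\alpha$, and the trace gives the left side of (3.5). Hence

$$
\int_0^\infty\dim\mathcal U_y\;\alpha y^{\alpha-1}dy\ge0.9\operatorname{tr}\omega^\alpha . \tag{3.6}
$$

Define $\mathcal U_y'$ in the same way from $\omega'$ and $E-e'$. For unit vectors $u\in\mathcal U_y$ and $u'\in\mathcal U_y'$,

$$
\kappa/2\le\langle u,Eu\rangle-\langle u',Eu'\rangle\le\big(1-|\langle u,u'\rangle|^2\big)^{1/2}.
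$$

Thus $|\langle u,u'\rangle|\le1-\kappa^2/8$. It follows that the addition map $\Sigma:\mathcal U_y\oplus\mathcal U_y'\to\mathbb C^d$ satisfies $\Sigma^*\Sigma\ge\kappa^2/8$.

The operator $\Sigma\Sigma^*$ is the sum of the projections onto the two subspaces, so $\omega+\omega'\ge y\Sigma\Sigma^*$. Therefore $\omega+\omega'$ has at least $\dim\mathcal U_y+\dim\mathcal U_y'$ eigenvalues greater than or equal to $y\kappa^2/8$. Integrating against $\alpha y^{\alpha-1}dy$ and using (3.6) for both states proves the lemma. ∎

### 3.3. Counting the scales with hidden dependence

Let $n=2^j$ and $n<t<2n$. Suppose that the past $X_{-\infty,0}$ and the short stretch $X_{n,t}$ have been revealed. We measure how much the unrevealed block $X_{0,n}$ still influences the future.

Put $\mathcal D_t=\sigma(X_{-\infty,0},X_{n,t})$, and let $\pi_t$ be the conditional law of $X_{t,t+3n}$ given $\mathcal F_t$. Define

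$$
\delta_n(t)=\mathbb E\Big[\,\big\|\pi_t-\mathbb E[\pi_t\,|\,\mathcal D_t]\big\|\ \Big|\ \mathcal D_t\Big].
$$

For $1\le m\le j$, set

$$
q_{j,m}=\mathbb P\big(\delta_n(n+2^{j-m})>4^{-m}\big).
$$

**Proposition 3.4.** *For every $m\ge1$, we have $\sum_{j\ge m}q_{j,m}\le Cm\log d$.*

*Proof.* Set

$$
r=4^{-m},\qquad\kappa=r/8,\qquad\alpha=\frac1{100m},\qquad\Lambda=2^{7m},\qquad t=n+2^{j-m}.
$$

The function $\Gamma=\psi_\alpha-\iota$ is nonincreasing, with total variation at most $2\log d$.

The interval $[\Lambda n,2\Lambda n]$ contains at least $\Lambda/10$ nonoverlapping intervals of length $5n$. One of them, $[s,s+5n]$, therefore satisfies

$$
\theta:=\Gamma(s)-\Gamma(s+5n)\le\frac{10}{\Lambda}\big(\Gamma(\Lambda n)-\Gamma(2\Lambda n)\big). \tag{3.7}
$$

Write

$$
\omega_0=\rho_{-s,0},\qquad\omega=\rho_{-s,t},\qquad\bar\omega=\mathbb E[\omega\,|\,\mathcal D_t].
$$

Below, $p_\omega$ and $\eta(\omega)$ refer to words of length $3n$.

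*Step 1: a likely event.* Let $\mathcal A\in\mathcal F_t$ be the event that

$$
\|\pi_t-p_\omega\|\le r/8,\qquad 0.99\le\frac{\operatorname{tr}\omega^\alpha}{\operatorname{tr}\omega_0^\alpha}\le1.01,\qquad\eta(\omega)\le10^{-5}\alpha\kappa^2 .
$$

Since $t+3n\le5n$, Pinsker's inequality, (3.2) and (3.3) give

$$
\begin{aligned}
\mathbb E\|\pi_t-p_\omega\|^2&\le2\big(\iota(s+t+3n)-\iota(s+t)\big)\le2\theta,\\
\mathbb E\,\phi\big(\operatorname{tr}\omega^\alpha/\operatorname{tr}\omega_0^\alpha\big)&\le\psi_\alpha(s)-\psi_\alpha(s+t)\le\theta,\\
\mathbb E\,\eta(\omega)&=\psi_\alpha(s+t)-\psi_\alpha(s+t+3n)\le\theta .
\end{aligned}
$$

Thus $\mathbb P(\mathcal A^c)\le C\theta/(\alpha r^2)$. Markov's inequality and (3.7) now yield

$$
\mathbb P\big(\mathbb P(\mathcal A^c|\mathcal D_t)>r/16\big)\le\frac{C\theta}{\alpha r^3}\le C\big(\Gamma(\Lambda n)-\Gamma(2\Lambda n)\big). \tag{3.8}
$$

*Step 2: hidden dependence increases the effective rank.* Let $\mathcal E\in\mathcal D_t$ be the event

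$$
\delta_n(t)>r,\qquad\mathbb P(\mathcal A^c|\mathcal D_t)\le r/16 .
$$

Fix a realization in $\mathcal E$ of the variables generating $\mathcal D_t$. Draw two conditionally independent copies of $X_{0,n}$, and mark the second with a prime. In this step all probabilities are conditional on $\mathcal D_t$.

Jensen's inequality gives $\mathbb E\|\pi_t-\pi_t'\|>r$. Hence $\|\pi_t-\pi_t'\|>r/2$ with probability at least $r/4$. Let $\mathcal B$ be the event that this occurs and both copies belong to $\mathcal A$. Then $\mathbb P(\mathcal B)\ge r/8$.

On $\mathcal B$ we have $\|p_\omega-p_{\omega'}\|\ge r/4=2\kappa$, so Lemma 3.3 applies. Moreover,

$$
\bar\omega\ge\frac r{16}\,\mathbb E[\omega+\omega'\,|\,\mathcal B].
$$

The state $\omega_0$ is the same for both copies. Monotonicity and concavity therefore give

$$
\operatorname{tr}\bar\omega^\alpha\ge0.9\cdot1.98\,\big(2^{-6m-13}\big)^\alpha\operatorname{tr}\omega_0^\alpha\ge1.5\operatorname{tr}\omega_0^\alpha ,
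$$

where we used $(6m+13)\alpha\le0.19$.

*Step 3: summation.* Put $Z=\operatorname{tr}\omega^\alpha/\operatorname{tr}\bar\omega^\alpha$. Concavity gives $\mathbb E[Z|\mathcal D_t]\le1$. By Step 2, $Z\le0.7$ on $\mathcal E\cap\mathcal A$, and this event has probability at least $\frac12\mathbb P(\mathcal E)$.

By (3.1), $\mathbb E[\bar\omega\,|\,X_{n,t}]=\rho_{n,t}$. Hence $\mathbb E\log\operatorname{tr}\bar\omega^\alpha\le\psi_\alpha(t-n)$, and (3.3) gives

$$
\tfrac12\phi(0.7)\,\mathbb P(\mathcal E)\le-\mathbb E\log Z\le\psi_\alpha(2^{j-m})-\psi_\alpha(2\Lambda n).
$$

Adding (3.8), we obtain

$$
q_{j,m}\le C\big(\Gamma(2^{j-m})-\Gamma(2^{j+7m+1})\big).
$$

In the sum over $j$, each dyadic decrement of $\Gamma$ occurs at most $8m+1$ times. ∎

### 3.4. Proof of Theorem 3.1

Append to each symbol an independent centered Gaussian variable of variance $\epsilon^2$, and add it to $f$. This preserves H1–H3 and the dimension. We prove the bound for the modified process and let $\epsilon\to0$ at the end. The modification makes the entropies below finite and supplies the hypothesis of Lemma 3.2.

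Write $\mathsf h(Y|\mathcal G)$ for the differential entropy of the conditional law of $Y$ given $\mathcal G$, viewed as a random variable. Further conditioning decreases it in conditional expectation.

We will need to shorten the part of the future on which we condition. Suppose that $Y$ is $\mathcal F_b$-measurable, $\mathcal G\subset\mathcal F_b$, and $W\ge0$ is bounded and $\mathcal G$-measurable. Then, for $u\le v$,

$$
\mathbb E\big[W\mathsf h(Y|\mathcal G,X_{b,b+v})\big]\ge\mathbb E\big[W\mathsf h(Y|\mathcal G,X_{b,b+u})\big]-\|W\|_\infty\big(\iota(v)-\iota(u)\big). \tag{3.9}
$$

Indeed, the difference of the two expectations is at most $\|W\|_\infty I(Y;X_{b+u,b+v}\,|\,\mathcal G,X_{b,b+u})$. By the chain rule, this information is at most $\iota(v)-\iota(u)$.

For a dyadic interval of integers $B=(a,b]$ and an $(\mathcal F_t)$-stopping time $\tau\in[a,b]$, define

$$
\mathcal V(B,\tau)=\mathbb E\Big[(b-\tau)\Big(\mathsf h\big(S_{\tau,b}\,\big|\,\mathcal F_\tau,X_{b,b+|B|}\big)-\tfrac12\log(b-\tau)\Big)\Big].
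$$

The integrand is zero when $\tau=b$. We show that $\mathcal V$ is superadditive up to summable errors.

**Step 1: choosing a gap.** Let $|B|=2n$ with $n=2^j$, and put $c=a+n$. Translate $\mathcal D_t$ and $\delta_n(t)$ by $a$, so that $\mathcal D_t=\sigma(X_{-\infty,a},X_{c,t})$.

Inspect the points $t=c+2^{j-m}$ for $m=j,j-1,\dots,1$, in this order. Let $R$ be the first of them at which $\delta_n(t)\le4^{-m}$. If there is none, put $R=b$. Then $\{R=t\}\in\mathcal D_t$, and

$$
\sqrt{\delta_n(R)}\le(R-c)/n\qquad\text{on }\{R<b\}. \tag{3.10}
$$

Partition $(c,b]$ into the dyadic *cells*

$$
(c,c+1],\qquad I_m=(c+2^{j-m},\,c+2^{j-m+1}]\quad(1\le m\le j).
$$

The gap $(c,R]$ is a union of cells, and $\mathbb P(I_m\subset(c,R])\le q_{j,m}$. Whether a cell belongs to the gap is decided before that cell is revealed.

On $\{\tau\ge c\}$, the interval $(\tau,b]$ already lies in the right half of $B$. On $\{\tau<c\}$, we split it into $(\tau,c]$, the cells of the gap, and $(R,b]$. Accordingly, define the following stopping times.

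- Put $\tau_1=\tau\wedge c$.
- Put $\tau_2=R$ on $\{\tau<c\}$, and $\tau_2=\tau$ otherwise.
- For a cell $I=(t,t']$, put $\tau_I=t$ on $\mathcal E_I=\{\tau<c,\ R>t\}$, and $\tau_I=t'$ otherwise.

We claim that

$$
\mathcal V(B,\tau)\ge\mathcal V((a,c],\tau_1)+\mathcal V((c,b],\tau_2)+\sum_I\mathcal V(I,\tau_I)-n\varepsilon_j , \tag{3.11}
$$

where

$$
\varepsilon_j=C(j+1)2^{-j}\log d+C\sum_{m=0}^j2^{-m}\big(\iota(2^{j+2})-\iota(2^{j-m})\big)+C\sum_{m=1}^jm2^{-m}q_{j,m}. \tag{3.12}
$$

**Step 2: separating the cells.** On $\{\tau<c\}$, and for $c\le t\le b$, put

$$
Y_t=S_{\tau,c}+S_{t,b},\qquad w_t=(c-\tau)+(b-t),\qquad\mathcal C_t=\sigma(\mathcal F_\tau,X_{c,t},X_{b,b+2n}),
$$

$$
\mathsf v_t=w_t\big(\mathsf h(Y_t|\mathcal C_t)-\tfrac12\log w_t\big).
$$

On this event, $\mathsf v_c$ is the integrand of $\mathcal V(B,\tau)$.

Let $I=(t,t']$ be a cell. The event $\mathcal E_I$ belongs to $\mathcal C_t$. We may reveal either the cell or everything around it, which gives two bounds:

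$$
\begin{aligned}
\mathsf h(Y_t|\mathcal C_t)&\ge\mathbb E\big[\mathsf h(Y_{t'}|\mathcal C_{t'})\,\big|\,\mathcal C_t\big],\\
\mathsf h(Y_t|\mathcal C_t)&\ge\mathbb E\big[\mathsf h(S_{t,t'}|\mathcal F_t,X_{t',b+2n})\,\big|\,\mathcal C_t\big].
\end{aligned}
$$

Add them with weights $w_{t'}$ and $|I|$, whose sum is $w_t\le2n$. The logarithmic terms satisfy

$$
w_t\log w_t-w_{t'}\log w_{t'}-|I|\log|I|\le|I|\log(2en/|I|).
$$

Using (3.9) to shorten the future window of $I$, we obtain

$$
\begin{aligned}
\mathbb E[\mathbf 1_{\mathcal E_I}\mathsf v_t]\ge{}&\mathbb E[\mathbf 1_{\mathcal E_I}\mathsf v_{t'}]+\mathcal V(I,\tau_I)\\
&-|I|\big(\iota(3n)-\iota(|I|)\big)-\tfrac12|I|\log\frac{2en}{|I|}\;\mathbb P(R>t).
\end{aligned}\tag{3.13}
$$

Summing over the cells telescopes from $\mathsf v_c$ to $\mathsf v_R$. The sum of the errors is bounded by an expression of the form $n\varepsilon_j$.

**Step 3: separating the two remaining blocks.** On $\{\tau<c,\ R<b\}$, apply Lemma 3.2 conditionally on $\mathcal C_R$, with

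$$
U=S_{\tau,c},\qquad V=S_{R,b},\qquad\lambda=(c-\tau)/w_R .
$$

Let $\beta$ be the distance in that lemma, and set $\beta=0$ off this event. We first show that

$$
\mathbb E[\beta\,|\,\mathcal D_t]\le6\,\delta_n(t)\qquad\text{on }\{R=t\},\quad t<b. \tag{3.14}
$$

Given $\mathcal D_t$, let $P$ be the joint law of $X_{a,c}$ and $X_{t,b+2n}$. Let $Q$ be the product of its marginals. Since $b+2n\le t+3n$, we have $\|P-Q\|\le\delta_n(t)$.

Passing to $\mathcal C_t$ means conditioning on

$$
\Xi=\big((\tau_1,X_{a,\tau_1}),\,X_{b,b+2n}\big),
$$

which consists of one function of each block. Hence $Q(\cdot|\Xi)$ is again a product measure. The triangle inequality gives

$$
\mathbb E_P\|P(\cdot|\Xi)-Q(\cdot|\Xi)\|\le\|P-Q\|+\|P_\Xi-Q_\Xi\|\le2\delta_n(t).
$$

A law within distance $z$ of some product measure is within $3z$ of the product of its own marginals. Since $U$ and $V$ are functions of the respective blocks, (3.14) follows.

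By Jensen's inequality, (3.10) and (3.14),

$$
\mathbb E\big[w_R\sqrt\beta\,\big]\le2\sqrt6\;\mathbb E(R-c)\le Cn\Big(2^{-j}+\sum_{m=1}^j2^{-m}q_{j,m}\Big). \tag{3.15}
$$

Now multiply the inequality of Lemma 3.2 by $w_R$. The entropy gain matches the logarithmic terms exactly, because

$$
w_R\mathsf H(\lambda)=w_R\log w_R-(c-\tau)\log(c-\tau)-(b-R)\log(b-R).
$$

Condition $U$ further on all of $X_{c,b+2n}$, and condition $V$ further on all of $\mathcal F_R$. Then $\mathbb E[\mathbf 1_{\tau<c}\mathsf v_R]$, plus the error in (3.15), is at least

$$
\begin{aligned}
&\mathbb E\Big[\mathbf 1_{\tau<c}\,(c-\tau)\Big(\mathsf h(S_{\tau,c}|\mathcal F_\tau,X_{c,c+3n})-\tfrac12\log(c-\tau)\Big)\Big]\\
&\quad+\mathbb E\Big[\mathbf 1_{\tau<c}\,(b-R)\Big(\mathsf h(S_{R,b}|\mathcal F_R,X_{b,b+2n})-\tfrac12\log(b-R)\Big)\Big].
\end{aligned}
$$

The event $\{\tau<c,\ R=b\}$ is included here. On it, $\mathsf v_R$ equals the first integrand and the second is zero.

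Add the contribution of $\{\tau\ge c\}$ to the second expectation. By (3.9), shortening both future windows to length $n$ costs at most $2n(\iota(3n)-\iota(n))$. The two expectations then become $\mathcal V((a,c],\tau_1)$ and $\mathcal V((c,b],\tau_2)$. Together with (3.13) and (3.15), this proves (3.11).

**Step 4: iteration.** Start from the single pair $((0,\ell],0)$. Repeatedly replace a pair with longest dyadic interval by the pairs on the right side of (3.11), until only singletons remain. At every stage, the random intervals $(\tau,b]$ belonging to the current pairs partition $(0,\ell]$.

Suppose that two current pairs $(B,\tau')$ and $(B,\tau'')$ have the same dyadic interval. Then $(\tau',b]$ and $(\tau'',b]$ are disjoint, so at most one is nonempty in each realization. Hence

$$
\mathcal V(B,\tau')+\mathcal V(B,\tau'')=\mathcal V(B,\tau'\wedge\tau''),
$$

and we merge the two pairs. Each dyadic interval is thus processed only once. There are $\ell/2n$ intervals of length $2n$, so the total error is at most $\frac\ell2\sum_j\varepsilon_j$.

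By (3.12), Proposition 3.4 and the bound $\iota\le\log d$,

$$
\sum_{j\ge0}\varepsilon_j\le C\log d\,\Big(1+\sum_{m\ge0}(m+2)2^{-m}+\sum_{m\ge1}m^22^{-m}\Big)\le C\log d .
$$

For a singleton, H3 gives $\mathsf h(f(X_i)|\mathcal F_{i-1})\ge0$. Applying (3.9) with $u=0$ and $v=1$ then gives $\mathcal V((i-1,i],\tau)\ge-\log d$. Consequently

$$
\ell\Big(h(S_{0,\ell})-\tfrac12\log\ell\Big)\ge\mathcal V((0,\ell],0)\ge-C\ell\log d .
$$

Finally, $h(S_{0,\ell})\le\frac12\log(2\pi e\operatorname{Var}S_{0,\ell})$. Since $d\ge2$, the factor $2\pi e$ can be absorbed into $d^C$. No constant depends on $\epsilon$, so letting $\epsilon\to0$ completes the proof. ∎

## 4. Examples

### 4.1. A solvable case: the classical ring

Let $H=0$ and $L_k=|k+1\rangle\langle k|$ for $k=0,\dots,d-1$, with indices taken modulo $d$. Count only the jump from $d-1$ to $0$.

Then $\rho=1/d$ and $J=1/d$. The MRT problem (2.1) is solved by $A|k\rangle=(k/d)|k\rangle$. Thus $M_k=L_k/d$, and (2.2) gives $\mathcal N=d$.

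Let $\mathcal N_d$ be the supremum of the precision over all $d$-level clocks. This example and Theorem 2.1 give

$$
\log d\le\log\mathcal N_d\le C\log d .
$$

The logarithm of the optimal precision is therefore comparable to the number of qubits in the clock. The reset clocks of [16] show that any admissible exponent $C$ is at least $2$.

### 4.2. Squeezing by a $d$-level source

Assume A1, and monitor the output of $L_1$ by homodyne detection. Let $Q=L_1+L_1^*$, and define $A_1$ by

$$
\mathcal L^\dagger A_1=\operatorname{tr}\rho Q-Q,\qquad\operatorname{tr}\rho A_1=0 .
$$

The zero-frequency noise of the homodyne current, in units of the vacuum noise, is

$$
S_0=1+4\operatorname{Re}\operatorname{tr}(A_1L_1\rho)=\sum_k\operatorname{tr}\rho\,\big|[A_1,L_k]+\delta_{k1}\big|^2 ,
$$

where $|M|^2=M^*M$. The second equality follows from $\operatorname{tr}\rho\,\mathcal L^\dagger(A_1^2)=0$.

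For real $a$, replace $L_1$ by $L_1+a$ and $G$ by $G-aL_1-a^2/2$. This leaves $\mathcal L$ unchanged. Count only the jumps of the first operator. As $a\to\infty$, we have $J=a^2+O(a)$ and $A=aA_1+O(1)$. Formula (2.2) then gives $2D/J\to S_0$.

By Theorem 2.1, every $d$-level Markovian source satisfies

$$
S_0\ge d^{-C}.
$$

## 5. Extension to discrete time and matrix product states

Suppose that $\mathsf X$ is finite and H1 and H2 hold. The process $(X_i)$ then describes on-site measurements of a translation-invariant matrix product state with bond dimension $d$.

Give each symbol $x$ an integer charge $n_x$, and let $\bar n$ be the mean charge per site. Let $v(l)$ be the variance of the charge on $l$ consecutive sites, and put $\sigma^2=\limsup_{l\to\infty}v(l)/l$.

Theorems of Lieb–Schultz–Mattis type restrict the filling $\bar n$ of a matrix product state with exactly conserved charge [8, 12]. Theorem 3.1 gives a quantitative counterpart.

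**Corollary 5.1.** *Let $C$ be the constant in Theorem 3.1, and put $Q=\lceil d^{C/2}\rceil$. Then*

$$
\sigma^2\ge\frac1{2Q}\min_{1\le q\le Q}\operatorname{dist}(q\bar n,\mathbb Z)^2 .
$$

*Proof.* Let $\delta=\min_{1\le q\le Q}\operatorname{dist}(q\bar n,\mathbb Z)$. We may assume $\delta>0$ and $\sigma^2<\infty$.

Form a new instrument as follows. In one step it reads $l$ sites, with $l$ uniform on $\{1,\dots,Q\}$. It also draws an independent variable $u$, uniform on $[-\delta/2,\delta/2]$. Let $g$ be the charge read, minus $\bar nl$, plus $u$.

The $Q$ possible values of $\bar nl$ are $\delta$-separated modulo $1$. Hence the conditional density of $g$, given the past, is at most $1/(Q\delta)$. Thus $f=g/(Q\delta)$ satisfies H3.

Apply Theorem 3.1 and let the number of steps tend to infinity. This gives

$$
Q\sigma^2+\delta^2/12\ge Q^2\delta^2d^{-C}\ge\delta^2 ,
$$

which implies the claim. ∎

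## 6. Summary and conclusions

We have shown that the long-run precision of a Markovian quantum clock is bounded by a fixed power of its dimension. This holds with arbitrary correlations between ticks and arbitrary separation of time scales.

The periodic-plus-jump problem of Cao, Lindner and Thomas identifies the precision with the inverse diffusion constant of a phase, measured per tick. Modulo one tick, the centered count receives a continuous increment at each step. To cancel these increments the clock must store them, and Proposition 3.4 limits the number of time scales on which it can do so.

The proof yields a very large constant $C$, and we have not determined the best exponent. It would be of interest to find that exponent and to identify the clocks that attain it.
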